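\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\title{{\bf The Euler characteristic of measured foliations\\ without obstruction theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\F$ be an oriented $C^2$ foliation with $n$-dimensional leaves on a closed manifold $M$, and let $\mu$ be a locally finite invariant transverse measure. Choose a closed form $e$ representing the Euler class of $T\F$. The value of the Ruelle--Sullivan current \cite{RS} on $e$ is the \emph{Euler characteristic}
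$$
\chi=\chi(M,\F,\mu)=\int_M e\,d\mu .
$$
By a \emph{field} we mean a section $X$ of $T\F$ of class $MC^0$: outside a negligible set of leaves, it is Borel and continuous along the leaves. All properties of fields are understood modulo such sets of leaves. The set of zeros of $X$ is written $O_X$.

The main result of Berm\'udez \cite{B} is a Poincar\'e--Hopf formula for these fields (his Th\'eor\`eme A), together with a converse: an ergodic foliation has $\chi=0$ if and only if it carries non-degenerate fields with $\mu(O_X)$ arbitrarily small (his Th\'eor\`eme B). His proof goes through a Borel version of obstruction theory. We give a short direct proof.

One correction cannot be avoided. \emph{As stated in \cite{B}, the formula and the ``if'' half of the converse are false}; Theorem D below gives an explicit counterexample. We therefore prove these two assertions under an additional integrability hypothesis. The ``only if'' half, which asserts that fields exist, is proved with no additional hypothesis and with a stronger conclusion.

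To state the hypothesis, let $\pi:S\to M$ be the sphere bundle of $T\F$. It carries an \emph{angular form}: an $(n-1)$-form $\psi$ with integral $1$ on each fibre and with $d\psi=-\pi^*e$ \cite[\S11]{BT}. Any choice of $(e,\psi)$ will do. We write $X^*\psi$ for the leafwise pull-back of $\psi$ by $X/|X|$. A field $X$ with isolated zeros is \emph{tame} if it is leafwise $C^1$ off $O_X$ and
$$
\int_M|X^*\psi|\,d\vol\,d\mu<\infty .
$$
A field that is only continuous along the leaves is also called tame if it has the same zeros as such a field and is homotopic to it, through non-vanishing fields, on $L-O_X$ for almost every leaf $L$. No transverse continuity is required.

\begin{thmA}
Let $X$ be a tame field with $\ind_X\in L^1(O_X,\mu)$. Then
$$
\chi(M,\F,\mu)=\int_{O_X}\ind_X\,d\mu .
$$
\end{thmA}

For transversally continuous fields that are transverse to the zero section, the formula is due to Connes \cite{Con}. Our proof is Chern's transgression argument \cite{Ch}, carried out one plaque at a time. Tameness is the counterpart of a condition missing from \cite[\S4.6, \'Etape II]{B}. There the identity $\langle dc,\mathbf 1\rangle_\mu=0$ is applied to a difference cochain $c$. Its proof splits an integral into one term for each face, which requires $c$ to be integrable, and $c$ need not be.

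\begin{thmB}
Suppose that $\mu$ is ergodic. Then
$$
\inf_X\mu(O_X)=|\chi(M,\F,\mu)|,
$$
where $X$ runs over the tame fields with non-degenerate zeros. In particular the following are equivalent:
\begin{enumerate}
\item $\chi(M,\F,\mu)=0$;
\item for every $\epsilon>0$, some tame field $X$ with non-degenerate zeros has $\mu(O_X)<\epsilon$.
\end{enumerate}
\end{thmB}

We start from the gradient of a generic height function, whose zeros are counted as in Chern--Lashof \cite{CL}; for Morse theory on measured foliations see Connes--Fack \cite{CF}. We then cancel zeros in pairs, as Hopf did. The pairs are exhausted by a greedy procedure that is classical in ergodic theory, and that \cite{B} applies to cochains. What lets us work directly with fields is that having no zero on a compact disc is an open condition. Each cancellation can thus be made by adding a field taken from a fixed countable list, and measurability is immediate. Triangulations, selection theorems, simplicial approximation and measurable cohomology are not needed.

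The two remaining theorems are not used in the proofs of A and B. They explain why the correction is needed, and what becomes of Th\'eor\`eme C of \cite{B}. That statement asserts that an ergodic amenable foliation has a field without zeros exactly when $\chi=0$.

\begin{thmC}
Suppose that almost every leaf is non-compact and does not have exactly two ends. Then there is a field without zeros, whatever the value of $\chi$.
\end{thmC}

This is a short deduction from the one-ended forest theorem of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}, who use such forests in a similar way to lower the dimension of complexes. An ergodic measure that charges the compact leaves is carried by one of them, and there Hopf's theorem applies. So the existence half of Th\'eor\`eme C holds, without amenability, except possibly when the leaves have two ends. In that case it can fail.

\begin{thmD}
There are smooth, ergodic, amenable measured foliations of closed manifolds of each of the following kinds:
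\begin{enumerate}
\item $n=2$, $\chi=-2$, and some field has no zeros;
\item $n=4$, $\chi=0$, and no field is without zeros.
\end{enumerate}
\end{thmD}

The first example contradicts Th\'eor\`eme A of \cite{B} and the implications $(2)\Rightarrow(1)$ of its Th\'eor\`emes B, C and D. It is an explicit instance of the vanishing of measurable $H^2$ for hyperfinite relations \cite{FM}. The equivariant entire functions with prescribed zeros of \cite{SSW} display the same phenomenon. The second example contradicts $(1)\Rightarrow(2)$ in Th\'eor\`eme C. We make no claim about conditions (3)--(7) of Th\'eor\`eme D.

\medskip
The paper has two parts. The first, \S1 and \S2, consists of four lemmas. The second, \S3, proves the theorems. The proof of the main result is complete at the end of \S3.2.

\section{Some preliminary results}

We embed $M$ in some $\R^N$ and use the induced metrics. We shall use \emph{Hopf's theorem} in the following form. Consider a vector field on a compact connected oriented manifold of dimension at least two, with finitely many zeros, none on the boundary. If the indices add up to $0$, its boundary values extend to a field without zeros.

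\subsection{Piles}

A \emph{chart} is an open $C^2$ embedding $\phi:\R^n\times\R^q\to M$ that maps each $\R^n\times\{t\}$ into a leaf, preserving orientation. A \emph{pile} is a set $\phi(D\times T)$, where $D$ is homeomorphic to a closed $n$-ball and $T$ is a closed ball. Its \emph{plaques} are the sets $P_t=\phi(D\times\{t\})$. They form a locally finite family in each leaf, and their interiors are taken in the leaf. We fix finitely many \emph{basic} piles, with $D$ the unit ball, whose interiors cover $M$.

The transverse measure gives a finite measure on $T$. For a Borel transversal $Z$ and an integrable leafwise $n$-form $\alpha$, both carried by the pile,
$$
\mu(Z)=\int_T\#(Z\cap P_t)\,d\mu(t),\qquad
\int_M\alpha\,d\mu=\int_T\Big(\int_{P_t}\alpha\Big)d\mu(t).
$$
The union of the leaves meeting a Borel transversal $Z$ is Borel, and it is negligible exactly when $\mu(Z)=0$.

\begin{lem}\label{piles}
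Let $n\geq2$. There is a sequence of piles $\Pi_1,\Pi_2,\dots$ with the following property. If $Z$ is a closed discrete subset of a leaf and $x\ne y$ are points of $Z$, then some plaque of some $\Pi_k$ contains $x$ and $y$ in its interior and contains no other point of $Z$.
\end{lem}

\begin{proof}
Take a countable base of $M$ that is closed under finite unions. For each member that lies in the image of a chart, select one such chart. Consider the countably many piles in the selected charts for which $D$ is a polyhedral ball with rational vertices and $T$ is a ball of integer radius about $0$.

Join $x$ to $y$ by a simple arc in the leaf. Every such arc lies in the image of a chart, by the global trivialization lemma \cite[Ch.~IV]{CN}. Being compact, it lies in a member of the base contained in that image, hence in a selected chart $\phi$. Being a path in a leaf, it lies in a single $\phi(\R^n\times\{t\})$. In this copy of $\R^n$, join $x$ to $y$ by a simple polygonal arc avoiding the rest of $Z$, and thicken it slightly to obtain $D$.
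\end{proof}

\subsection{The formula in one plaque}

The bundle $T\F$ is $C^1$-isomorphic to a smooth bundle, so we may regard $S$, $e$ and $\psi$ as smooth. Stokes' theorem holds for pull-backs of smooth forms by $C^1$ maps.

\begin{lem}\label{local}
Let $P$ be a plaque of a basic pile. Let $X$ be a continuous vector field on $P$ with finitely many zeros, of class $C^1$ away from them, such that $\omega=X^*\psi$ is integrable on $P$. For every $C^1$ function $f$ with compact support in the interior of $P$,
\begin{equation}\label{eq:local}
\int_P f e-\sum_{X(x)=0}f(x)\ind_X(x)=\int_P df\wedge\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $B_x$ be a small ball about an interior zero $x$. Trivialize $S$ over it, and let $u(v)\in S^{n-1}$ be the direction of $X(v)$. The map
$$
[0,1]\times\partial B_x\to S,\qquad (s,v)\mapsto\big(x+s(v-x),\,u(v)\big)
$$
is a homotopy from a map of degree $\ind_X(x)$ into the fibre over $x$ to the section $X/|X|$. As $d\psi=-\pi^*e$, Stokes' theorem gives
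$$
\int_{\partial B_x}\omega=\ind_X(x)-\int_{B_x}e .
$$
Suppose first that $f$ is constant on each $B_x$. On $P'=P-\bigcup B_x$, Stokes' theorem gives
$$
\int_{P'}(df\wedge\omega-fe)=-\sum_x f(x)\int_{\partial B_x}\omega .
$$
The two identities together are \eqref{eq:local}.

In general, take a bump function $\theta$ equal to $1$ near $0$, and apply this case to
$$
f_r(v)=f(v)+\sum_x\theta\Big(\frac{v-x}{r}\Big)\big(f(x)-f(v)\big).
$$
The functions $f_r$ and $f$ agree at the zeros and outside balls of radius $O(r)$ about them. On those balls $f(x)-f(v)=O(r)$, so $df_r$ is bounded independently of $r$. Let $r\to0$ and use dominated convergence.
\end{proof}

\section{Regular fields}

Write $\nabla X$ for the leafwise derivative of $X$, seen as a map to $\R^N$.

\begin{defn}
A field $X$ is \emph{regular} if it is leafwise $C^1$, $\nabla X$ is bounded, the zeros of $X$ are non-degenerate, and
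$$
\mu(O_X)<\infty,\qquad \int_M|X|^{1-n}\,d\vol\,d\mu<\infty .
$$
\end{defn}

Since $S$ is compact, $|X^*\psi|\leq C(1+|\nabla X|/|X|)^{n-1}$. Hence \emph{regular fields are tame}.

\subsection{Existence}

\begin{lem}\label{exist}
There is a regular field.
\end{lem}

\begin{proof}
For $a$ in the unit ball $A$ of $\R^N$, let $X_a(x)$ be the orthogonal projection of $a$ on $T_x\F$. Each $X_a$ is $C^1$ on $M$, so $\nabla X_a$ is bounded. The integral $\int_A|X_a(x)|^{1-n}da$ does not depend on $x$, and it is finite because $|v|^{1-n}$ is locally integrable on $\R^n$.

Let $P$ be a plaque of a basic pile. Its normal disc bundle
$$
\nu P=\{(x,a)\in P\times A: X_a(x)=0\}
$$
is a $C^1$ manifold of dimension $N$, with corners. Its volume is bounded independently of $P$, since the piles are compact. The projection $\nu P\to A$ is $1$-Lipschitz, and $(x,a)$ is a critical point of it exactly when $x$ is a degenerate zero of $X_a$. By the area formula, the critical values form a null set and
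$$
\int_A\#(O_{X_a}\cap P)\,da\leq\vol(\nu P)\leq C .
$$
Integrate over the plaques of the basic piles. By Fubini's theorem, $X_a$ is regular for almost every $a$.
\end{proof}

\subsection{Cancellation}

Call a plaque \emph{balanced} for $X$ if it contains exactly two zeros of $X$, both interior, with opposite indices.

\begin{lem}\label{cancel}
Let $n\ge2$, let $X$ be regular, let $\Pi$ be a pile, and let $\delta>0$. There are a regular field $X'$ and a Borel set $E\subset O_X$ with $\mu(E)<\delta$ such that:
\begin{enumerate}
\item every zero of $X'$ is a zero of $X$, with the same index;
\item every zero of $X'$ in a plaque of $\Pi$ that is balanced for $X$ belongs to $E$.
\end{enumerate}
\end{lem}

\begin{proof}
In the chart of $\Pi=\phi(D\times T)$, the field is a family of maps $X_t:D\to\R^n$. Choose smooth maps $V_1,V_2,\dots$ from $D$ to $\R^n$, compactly supported in the interior, that are uniformly dense among the continuous maps vanishing on $\partial D$. List each of them infinitely often. Put
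$$
j(t)=\inf\big\{j:\ |X_t+V_j|\geq1/j\text{ on }D\big\}\in\{1,2,\dots,\infty\}.
$$
This function is Borel, since the inequality can be tested on a countable dense subset of $D$.

If $P_t$ is balanced, Hopf's theorem gives a continuous map $Y:D\to\R^n-\{0\}$ equal to $X_t$ on $\partial D$. Approximating $Y-X_t$ by the $V_j$ shows that $j(t)<\infty$.

Let $E$ be the set of zeros of $X$ in the plaques with $J<j(t)<\infty$. Since $\mu(O_X)<\infty$, we have $\mu(E)<\delta$ for large $J$. Define $X'=X+V_{j(t)}$ on the plaques with $j(t)\leq J$, and $X'=X$ elsewhere. Only finitely many $V_j$ are used, so $X'$ is leafwise $C^1$ with bounded derivative. On the modified plaques, $|X'|$ has a uniform positive lower bound. Hence $X'$ is regular and satisfies (1). A balanced plaque either has been cleared of zeros or has $J<j(t)<\infty$, which gives (2).
\end{proof}

\section{Proof of Theorems A, B, C and D}

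\subsection{Proof of Theorem A}

Indices are invariant under homotopy, so we may assume that $X$ is leafwise $C^1$ off its zeros and that $\omega=X^*\psi$ is integrable. Take a smooth partition of unity $(f_i)$ subordinate to the interiors of the basic piles. By Fubini's theorem, Lemma~\ref{local} applies to $f_i$ on almost every plaque of the $i$-th pile. The three terms of \eqref{eq:local} are integrable in $t$ by hypothesis. Integrating and summing over $i$, we get
$$
\chi-\int_{O_X}\ind_X\,d\mu=\int_M d\Big(\sum_i f_i\Big)\wedge\omega\;d\mu=0 .\eqno\square
$$

\subsection{Proof of Theorem B}

Non-degenerate zeros have index $\pm1$, so Theorem A gives $|\chi|\leq\mu(O_X)$ for every field in the statement. It remains to approach this bound. If $n=1$, the orientation provides a $C^1$ field without zeros. Let then $n\geq2$ and $\epsilon>0$.

Start with a regular field $X_0$. Obtain $X_k$ and $E_k$ by applying Lemma~\ref{cancel} to $X_{k-1}$, to the pile $\Pi_k$ of Lemma~\ref{piles}, and to $\delta=2^{-k}\epsilon$. Let $O_k^\pm$ be the set of zeros of $X_k$ of index $\pm1$. These sets have finite measure and decrease with $k$. Put
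$$
R^\pm=\bigcap_kO_k^\pm-\bigcup_kE_k .
$$

No leaf contains both a point $x\in R^+$ and a point $y\in R^-$. Otherwise, by Lemma~\ref{piles}, a plaque of some $\Pi_k$ would contain $x$ and $y$ in its interior and no other zero of $X_0$. That plaque would be balanced for $X_{k-1}$. Since $x$ is a zero of $X_k$, it would belong to $E_k$, contrary to the definition of $R^+$.

By ergodicity, one of $R^+$ and $R^-$ is therefore null. As $\mu(\bigcup E_k)<\epsilon$, it follows that $\min\{\mu(O_k^+),\mu(O_k^-)\}<\epsilon$ for large $k$. Theorem A gives $\mu(O_k^+)-\mu(O_k^-)=\chi$, and so
$$
\mu(O_{X_k})=|\chi|+2\min\{\mu(O_k^+),\mu(O_k^-)\}<|\chi|+2\epsilon .\eqno\square
$$

\subsection{Proof of Theorem C}

We use the following theorem of \cite{CGMT}. \emph{Let $G$ be a locally finite, measure preserving Borel graph on a standard probability space. If almost every component is infinite and does not have exactly two ends, then on a conull set $G$ has a Borel spanning subforest all of whose trees have one end.}

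Take as vertices the plaques of the basic piles, and join two of them when their interiors meet. The components of this graph correspond to the leaves. Each has as many ends as its leaf, being the graph of a locally finite cover by relatively compact connected open sets. So the theorem applies. Every plaque has a \emph{parent}, its neighbour towards the end of its tree, and has finitely many descendants. Its \emph{height} is the length of its longest chain of descendants.

Start with the field of Lemma~\ref{exist}. We treat the plaques in a sequence of stages, ordered first by height and then by basic pile. Thus the plaques of one stage are disjoint, and each plaque is treated before its parent.

To treat $P$, identify it with the unit ball. Choose a rational $\rho<1$ and a rational point $c$ interior to the parent of $P$, such that the ball $\{|v|<\rho\}$ contains $c$ and all the current zeros interior to $P$. Taking the first such pair in a fixed list makes the choice Borel. On this ball, replace the current field $X$ by the cone
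$$
c+s(v-c)\longmapsto sX(v)\qquad(|v|=\rho,\ 0\leq s\leq1),
$$
whose only zero is $c$.

By induction, after each stage the zeros are isolated, and each is interior to a plaque not yet treated. A compact subset of a leaf meets only finitely many plaques. Once these have been treated, the field has no zero on that subset and never changes there again. The limit is the required field. \qed

\subsection{Proof of Theorem D}

\subsubsection*{The first example}

Let $\T=\R/\Z$ and let $\alpha$ be irrational. Let $Q$ be the unit square of $\mathbb C$ with a handle attached in its interior. Identifying opposite sides of $Q$ gives a surface $\Sigma$ of genus two.

Form $M$ from $Q\times\T^2$ as follows. Glue the right side of $Q\times\{(s,t)\}$ to the left side of $Q\times\{(s+\alpha,t)\}$, and glue its top side to the bottom side of $Q\times\{(s,t+\alpha)\}$. The result is the suspension over $\Sigma$ of an action of $\Z^2$ on $\T^2$. With Lebesgue measure on $\T^2$, it is ergodic and amenable. Since $T\F$ is pulled back from $T\Sigma$, we have $\chi=\chi(\Sigma)=-2$.

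We first find Borel functions $a,b:\T^2\to\Z$ such that
\begin{equation}\label{eq:cob}
a(s+\alpha,t)-a(s,t)+b(s,t+\alpha)-b(s,t)=1 .
\end{equation}
Put $I_0=\T$ and $I_k=(0,2^{-k})$ for $k\geq1$, and define
$$
r_k(s)=\min\{j\geq0:s+j\alpha\in I_k\},\qquad p_k(s)=1+r_k(s+\alpha)-r_k(s).
$$
Then $p_0=1$, and $p_k$ vanishes outside $I_k$. No point lies in infinitely many $I_k$, so the sums
$$
a(s,t)=\sum_{k\geq0}(r_k-r_{k+1})(s)\,p_k(t),\qquad
b(s,t)=\sum_{k\geq0}p_{k+1}(s)\,(r_k-r_{k+1})(t)
$$
have finitely many non-zero terms at each point. The left side of \eqref{eq:cob} is the telescoping sum $\sum_k\big[p_k(s)p_k(t)-p_{k+1}(s)p_{k+1}(t)\big]=1$.

Define $X$ on $Q\times\{(s,t)\}$ to be $\exp(-4\pi i\,b(s,t)\tau)$ at the point $\tau$ of the bottom side, and $\exp(4\pi i\,a(s,t)\tau)$ at the point $i\tau$ of the left side, for $0\leq\tau\leq1$. The gluing determines $X$ on the other two sides, and $X=1$ at the corners. By \eqref{eq:cob}, the winding number of $X$ around $\partial Q$ is $2$.

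A field on $Q$ that is constant on $\partial Q$ descends to $\Sigma$, so it has total index $-2$. A field with winding number $w$ on $\partial Q$ therefore has total index $w-2$. By Hopf's theorem, our boundary values extend to $Q$ without zeros. They depend only on the four integers in \eqref{eq:cob}, and we choose one extension for each quadruple. The resulting field is Borel, continuous on every leaf, and nowhere zero.

\subsubsection*{The second example}

Take a diffeomorphism of $S^2$ with a Smale horseshoe $\Lambda\cong\{\pm1\}^\Z$, and give $\Lambda$ the uniform Bernoulli measure. Let $K$ be the mapping torus, with circle coordinate $s$ and suspension field $\partial_s$. Choose a smooth function $H>0$ on $K$ whose integral along the unit orbit segment starting from $\xi\in\Lambda$ is $1+\xi_0/2$.

On $\Omega=K\times\T$, with last coordinate $y$, let $\varphi_\tau$ be the flow of $\partial_s+H\partial_y$. Let $m$ be an ergodic invariant probability measure projecting to the suspended Bernoulli measure; any extreme point of the set of invariant lifts will do. If $z\in\Omega$ lies over $(\xi,s)$ with $0\leq s<1$, write $\xi=\xi(z)$. Under $m$, the coordinates $\xi_j(z)$ are independent uniform signs.

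The closed hypersurfaces $\Sigma_+=\{s=0\}$ and $\Sigma_-=\{y=0\}$ are transverse to the flow. During the time interval $[0,k]$, the orbit of $z$ crosses them respectively
\begin{equation}\label{eq:cross}
N_+=k+O(1)\quad\text{and}\quad N_-=k+\tfrac12(\xi_0+\dots+\xi_{k-1})+O(1)
\end{equation}
times, with uniformly bounded errors. By the ergodic theorem, both hypersurfaces have mass $1$ for the transverse measure $\mu$ induced by $m$.

Foliate $\Omega\times S^3$ by the products of the orbits with $S^3$. We now take leafwise connected sums along closed transversals, a familiar device (compare \cite{Gh}). For distinct points $x_\pm\in S^3$, the flow gives disjoint foliated neighbourhoods $\Sigma_\pm\times B^4$ of $\Sigma_\pm\times\{x_\pm\}$. Choose them so thin that the set $\Omega'$ of points $z$ for which $\{z\}\times S^3$ misses both has $m(\Omega')>2/3$. Replace them by $\Sigma_\pm\times(B^4\#W_\pm)$, where $W_+=S^2\times S^2$ and $W_-=S^1\times S^3$. The transverse dynamics is still that of the flow, so the new foliation is ergodic and amenable.

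Extend the generator of the flow over $B^4\#W_\pm$ by a fixed smooth field with non-degenerate zeros. Their total index is $\chi(W_\pm)-2=\pm2$. This gives a regular field $Y$, and Theorem A yields $\chi=2\mu(\Sigma_+)-2\mu(\Sigma_-)=0$.

Suppose that $X$ is a field without zeros. For almost every $z\in\Omega'$, let $g(z)$ be the degree of $X$ on $\{z\}\times S^3$, in a left-invariant framing of $\R\oplus TS^3$. The function $g$ is measurable, and the corresponding degree of $Y$ is $0$. When $z$ and $\varphi_kz$ both lie in $\Omega'$, compare the total indices of $X$ and $Y$ on the compact piece of leaf between the two spheres. With \eqref{eq:cross}, this gives
$$
|g(\varphi_kz)-g(z)|=2|N_+-N_-|=|\xi_0+\dots+\xi_{k-1}|+O(1).
$$
Choose $C$ so that $G=\{z\in\Omega':|g(z)|\leq C\}$ has measure greater than $2/3$. Then $m(G\cap\varphi_{-k}G)>1/3$ for every $k$. So the simple random walk $\xi_0+\dots+\xi_{k-1}$ lies in a fixed bounded interval with probability greater than $1/3$ for every $k$. But that probability is $O(k^{-1/2})$, a contradiction. \qed

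\end{document}
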